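\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{hyp}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\ad}{\mathbf{A}}
\newcommand{\af}{{\mathbf{A}_f}}

\begin{document}

\title[The Casimir operator and rationality]
{The Casimir operator and rationality of coherent cohomology of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
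Harris showed that rational coherent cohomology classes of sufficiently regular discrete series type, on a Shimura variety attached to $U(n)$, can be recognized by their periods against cusp forms on $U(n-1)$. We give a short proof. The non-zero period on which the criterion depends is obtained from an identity for the Casimir operator and a convexity argument in Hilbert space. We use no matrix coefficients, no Poincar\'e series, and no branching theorem for non-compact groups.
\end{abstract}

\maketitle

\section*{Introduction}

A holomorphic modular form is defined over $\Qbar$ when its Fourier coefficients are algebraic. In 1983 Piatetski-Shapiro asked for a test that would apply to the non-holomorphic forms representing higher coherent cohomology; the story is told in \cite{H14}. The first answers, in \cite{H90} and \cite{HL}, used cup products on Shimura subvarieties. In \cite{H14} Harris reached all sufficiently regular classes on unitary Shimura varieties. His test is to integrate the translates of a form on $U(n)$ against rational cusp forms on $U(n-1)$, to divide by the Gross-Prasad periods of \cite{BB}, and to ask whether the results are algebraic.

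The difficulty is to show that some such integral is not zero. In \cite{H14} a discrete series representation of the subgroup is selected by means of Salamanca-Riba's classification \cite{SR}. It is shown to occur locally by Li's method \cite{L90,HL}, which combines a decay estimate for matrix coefficients with Flensted-Jensen's formula \cite{FJ}. It is then globalized, using its integrability \cite{HS}, by the theorem of Burger and Sarnak \cite{BS} or by the Poincar\'e series of \cite{H90}. Local pairings are now also available from the archimedean Gan-Gross-Prasad conjecture, proved in \cite{He,BP}, and their behavior on minimal types is studied in \cite{HKS,J}. Those results lie deeper than Li's.

The proof given here works directly with the automorphic form. Let $f$ be a highest weight vector in the minimal $K$-type of a discrete series representation. In the holomorphic case $f$ is killed by the root vectors $X_{-\beta}$, for $\beta$ positive and non-compact. In general it is almost killed: the ratio $\sum_\beta\|X_{-\beta}f\|^2/\|f\|^2$ depends only on the Weyl chamber, and does not grow with the parameter. Passing to a subgroup with the same maximal torus only removes terms from the sum, and by convexity some translate of $f$ satisfies nearly the same bound on the adelic quotient of the subgroup. Far from the walls, the only unitary representation compatible with such a bound is a discrete series representation. The translate therefore has a non-zero period. The criterion follows by linear algebra.

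Beyond the foundations of unitary representations and automorphic forms, the non-vanishing uses three quoted facts: the textbook description of the discrete series, real approximation, and Wallach's cuspidality theorem, which is also used in \cite{H14}. Several of the ideas are old. Lemma \ref{average} is a weak form of the equidistribution behind \cite{BS}, proved by the least-norm argument of Alaoglu and Birkhoff \cite{AB}. Lemma \ref{casimir} is an elementary relative of Parthasarathy's formula for the square of the Dirac operator \cite{P}. Lemma \ref{unique} is due to Hotta-Parthasarathy \cite{HP} and Schmid \cite{S}; we include a short proof. What is new, as far as we know, is the use of the bounded ratio to produce periods.

Two comments on the statement are needed. As in \cite{H14}, the Gross-Prasad periods are defined under a multiplicity one hypothesis that follows from automatic continuity. For the test representation we construct, the archimedean part of this hypothesis can be dropped (Remark \ref{uncond}). Also, a proviso on the archimedean vector, which is invoked in the proof in \cite{H14}, belongs in the statement: without it the criterion fails for a trivial reason (Remark \ref{proviso}). Theorem \ref{main} determines exactly what the test detects, and it applies to every cohomology class considered in \cite{H14}.

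The first two sections concern a general pair of reductive groups of equal rank. Unitary groups enter in the third.

\section{Averages over translates of a subgroup}

Let $G'\subset G$ be connected reductive groups over $\QQ$, and let $Z$ be the center of $G$. We assume throughout:

\begin{hyp}\label{rank}
The group $G'_\RR$ contains a maximal torus $T$ of $G_\RR$ such that $T(\RR)/Z(\RR)$ is compact.
\end{hyp}

Then $Z\subset G'$, and the center of $G'$ is anisotropic modulo $Z$. Hence
$$[G]=Z(\ad)G(\QQ)\backslash G(\ad),\qquad [G']=Z(\ad)G'(\QQ)\backslash G'(\ad)$$
carry invariant probability measures. For a function $\Phi$ on $G(\ad)$ and $\gamma\in G(\af)$, put $\Phi^\gamma(g)=\Phi(g\gamma)$. We recall the real approximation theorem: $G(\QQ)$ is dense in $G(\RR)$ (\cite{PR}, Theorem 7.7).

\begin{lem}\label{average}
Let $\Phi$ be a smooth real function on $[G]$, right invariant under a compact open subgroup $U\subset G(\af)$. Suppose $\Phi$ and its right derivatives $X\Phi$, $X\in Lie(G(\RR))$, are bounded. If $\int_{[G]}\Phi>0$, then $\int_{[G']}\Phi^\gamma>0$ for some $\gamma\in G(\af)$.
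\end{lem}

\begin{proof}
Let $m=\int_{[G]}\Phi$, and let $\mathcal C$ be the convex hull of the $\Phi^\gamma$. The closure of $\mathcal C$ in $L^2([G])$ has a unique element of least norm, which is therefore fixed by $G(\af)$. This element comes from a locally integrable function on $G(\RR)$ that is left invariant under $G(\QQ)$, so it is constant by real approximation. The constant is $m$, since every element of $\mathcal C$ has integral $m$.

Choose $\Phi_j\in\mathcal C$ tending to $m$ in $L^2([G])$. Averaging over $U$ preserves $\mathcal C$ and does not increase the distance to $m$, so we may take the $\Phi_j$ to be $U$-invariant. They and their first derivatives satisfy the same bounds as $\Phi$. Thus the $\Phi_j$ are equicontinuous, and their convergence in $L^2$ implies convergence at every point. By dominated convergence, $\int_{[G']}\Phi_j\to m>0$. For large $j$, one of the translates that make up $\Phi_j$ must then have positive integral over $[G']$.
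\end{proof}

\section{Minimal types and the Casimir operator}

Gothic letters denote complexified Lie algebras. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition with $\ft\subset\fk$, the whole center being placed in $\fk$. Let $K\subset G(\RR)^0$ be the connected subgroup corresponding to $\fk$. Fix an invariant form $B$ on $\fg$, negative definite on the real points of $\fk$ and positive definite on those of $\fp$. It defines the Casimir operator $\Omega$, and a Euclidean product $(\ ,\ )$ on the weights of unitary characters of $T(\RR)^0$.

Let $\Delta^+=\Delta_c^+\cup\Delta_n^+$ be a system of positive roots, divided into compact and non-compact roots, with half-sums $\rho=\rho_c+\rho_n$. Write $\tau_\nu$ for the $K$-type of highest weight $\nu$. Choose root vectors with $B(X_\alpha,X_{-\alpha})=1$, and with $X_{-\beta}$ the complex conjugate of $X_\beta$ when $\beta$ is non-compact. In a unitary representation we then have $X_\beta^*=-X_{-\beta}$. Since $\fg'$ is the sum of $\ft$ and certain root spaces of $\fg$, all these choices restrict to $G'$, where they are marked by a prime. In particular
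$$\Delta_c^{\prime+}\subset\Delta_c^+,\qquad \Delta_n^{\prime+}\subset\Delta_n^+ .$$

We use the following description of the discrete series (\cite{K}, Theorems 9.20 and 12.21). The unitary representations of $G(\RR)^0$ that are irreducible and square integrable modulo the center are the $\pi_\lambda$, where $\lambda$ is regular and $\lambda+\rho$ is the weight of a unitary character of $T(\RR)^0$. Take $\Delta^+$ so that $\lambda$ is dominant, and put
\begin{equation}\label{blattner}
\mu=\lambda+\rho_n-\rho_c .
\end{equation}
Then $\Omega$ acts on $\pi_\lambda$ by $|\lambda|^2-|\rho|^2$. The {\it minimal $K$-type} $\tau_\mu$ occurs once, and the highest weight of any other $K$-type is $\mu$ plus a sum of positive roots.

We call $\lambda$ {\it sufficiently regular} if $(\lambda,\alpha)>N$ for all $\alpha\in\Delta^+$, where $N$ is a large enough constant. There are only finitely many possibilities for $\Delta^+$ and for its subset $\Delta^{\prime+}$, so the constant finally needed will depend only on $G(\RR)$ and $B$.

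A smooth vector $u$ in a unitary representation of $G(\RR)^0$ will be called {\it primitive of weight $\nu$} if it has weight $\nu$ under $\ft$ and is killed by $X_\alpha$ for all $\alpha\in\Delta_c^+$. We set
$$D(u)=\sum_{\beta\in\Delta_n^+}\|X_{-\beta}u\|^2,\qquad q(\nu)=(\nu,\nu+2\rho_c-2\rho_n).$$

\begin{lem}\label{casimir}
If $u$ is primitive of weight $\nu$, then
$$\langle\Omega u,u\rangle=q(\nu)\|u\|^2-2D(u).$$
If $u$ is primitive of weight $\mu$ in a multiple of $\pi_\lambda$, then
$$D(u)=2(\rho_c,\rho_n)\|u\|^2 .$$
\end{lem}

\begin{proof}
Write
$$\Omega=\Omega_\ft+\sum_{\alpha\in\Delta_c^+}\bigl(2X_{-\alpha}X_\alpha+[X_\alpha,X_{-\alpha}]\bigr)
+\sum_{\beta\in\Delta_n^+}\bigl(2X_\beta X_{-\beta}-[X_\beta,X_{-\beta}]\bigr).$$
On $u$, the term $\Omega_\ft$ acts by $(\nu,\nu)$, and $[X_\alpha,X_{-\alpha}]$ acts by $(\nu,\alpha)$ for every root $\alpha$. This gives the first formula. For the second, $q(\mu)=|\lambda|^2-|\rho_c-\rho_n|^2$ by (\ref{blattner}), and this exceeds $|\lambda|^2-|\rho_c+\rho_n|^2$ by $4(\rho_c,\rho_n)$.
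\end{proof}

\begin{lem}\label{unique} (Hotta-Parthasarathy, Schmid)
Let $\lambda$ be sufficiently regular. Suppose the irreducible $(\fg,K)$-module $V$ contains $\tau_\mu$, and contains no $\tau_{\mu-\beta}$ with $\beta\in\Delta_n^+$. Then $V$ is isomorphic to the module $V_\lambda$ of $K$-finite vectors in $\pi_\lambda$.
\end{lem}

\begin{proof}
Put $\tau=\tau_\mu$, and let $(Y_i)$ be a basis of $Lie(K)$, orthonormal for $-B$. The operator $C_E=-\sum Y_i^2$ is positive semidefinite on any unitary $K$-module $E$. On $\tau_\nu$ it is the scalar $c(\nu)=(\nu,\nu+2\rho_c)$. The highest weights in $\fp\otimes\tau$ have the form $\mu\pm\beta$ with $\beta\in\Delta_n^+$; let $\fp\otimes\tau=E^+\oplus E^-$ be the corresponding orthogonal decomposition. Consider
$$S=-2\sum_i Y_i\otimes Y_i=C_{\fp\otimes\tau}-c(\mu)-C_\fp\otimes1 .$$
For sufficiently regular $\lambda$, each $c(\mu+\beta)-c(\mu)=2(\mu+\rho_c,\beta)+(\beta,\beta)$ exceeds the norm of $C_\fp$. Hence $\langle S\xi,\xi\rangle>0$ for all non-zero $\xi\in E^+$.

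Embed $\tau$ diagonally in $V\oplus V_\lambda$, and let $M=U(\fg)\tau$. If $V\not\simeq V_\lambda$, then $M=V\oplus V_\lambda$. So it is enough to show that $\tau$ occurs only once in $M$. The $K$-modules $M_0=\tau$, $M_j=M_{j-1}+\fp M_{j-1}$ exhaust $M$, and for $j\geq1$ multiplication gives a $K$-equivariant surjection
$$\fp^{\otimes j}\otimes\tau\longrightarrow M_j/M_{j-1}.$$
This map is symmetric in the $j$ factors $\fp$, because $[\fp,\fp]\subset\fk$. It kills $\fp^{\otimes(j-1)}\otimes E^-$, because neither $V$ nor $V_\lambda$ contains a $\tau_{\mu-\beta}$. Thus the orthogonal complement $Q\simeq M_j/M_{j-1}$ of its kernel consists of symmetric tensors in $\fp^{\otimes(j-1)}\otimes E^+$. On $\fp^{\otimes j}\otimes\tau$ we have
$$C=C_{\fp^{\otimes j}}\otimes 1+c(\mu)+S_1+\dots+S_j,$$
where $S_i$ is $S$ acting on the $i$-th factor and on $\tau$. For $0\neq\xi\in Q$, symmetry gives
$$\langle C\xi,\xi\rangle\geq c(\mu)\|\xi\|^2+j\langle S_j\xi,\xi\rangle>c(\mu)\|\xi\|^2 .$$
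So $\tau$ does not occur in $M_j/M_{j-1}$ for any $j\geq1$.
\end{proof}

\begin{prop}\label{gap}
Fix $A>0$, and let $\lambda$ be sufficiently regular in terms of $A$. Let $u$ be a primitive vector of weight $\mu$ in a unitary representation of $G(\RR)^0$ on a separable Hilbert space. If $D(u)<A\|u\|^2$, then $u$ has non-zero projection on the $\pi_\lambda$-isotypic subspace.
\end{prop}

\begin{proof}
Suppose first that the representation is irreducible. By Lemma \ref{casimir}, $\Omega$ acts by a scalar greater than $q(\mu)-2A$. If $\tau_{\mu-\beta}$ occurred for some $\beta\in\Delta_n^+$, the same lemma would bound this scalar above by
$$q(\mu-\beta)=q(\mu)-2(\lambda,\beta)+(\beta,\beta).$$
This is impossible once $2(\lambda,\beta)\geq 2A+(\beta,\beta)$. By Lemma \ref{unique}, the representation is $\pi_\lambda$.

In general, decompose the representation as a direct integral of irreducibles, and write $u=\int u_x\,dx$. Almost every $u_x$ is primitive of weight $\mu$, and $Xu=\int Xu_x\,dx$ for $X\in\fg$. Hence $D(u_x)<A\|u_x\|^2$ on a set of positive measure. On that set $u_x\neq0$ and the representation is $\pi_\lambda$.
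\end{proof}

We now apply Lemma \ref{casimir} to $G$ and Proposition \ref{gap} to $G'$, with the same weight $\mu$. Put
\begin{equation}\label{lambdaprime}
\lambda'=\mu-\rho'_n+\rho'_c .
\end{equation}
Then $\lambda'+\rho'=\mu+2\rho'_c$ is the weight of a character. Moreover $\lambda'-\lambda$ is bounded and $\Delta^{\prime+}\subset\Delta^+$. So if $\lambda$ is sufficiently regular for $G$, then $\lambda'$ is dominant and sufficiently regular for $G'$. Let $\sigma$ be the discrete series representation of $G'(\RR)^0$ with parameter $\lambda'$. Its minimal $K'$-type has highest weight $\mu$.

\begin{prop}\label{period}
Let $\pi$ be a cuspidal automorphic representation of $G$ with unitary central character $\omega$. Suppose the restriction of $\pi_\infty$ to $G(\RR)^0$ contains $\pi_\lambda$, with $\lambda$ sufficiently regular. Let $f\in\pi_\lambda\otimes\pi_f$ be a non-zero primitive vector of weight $\mu$. Then there are an element $\gamma\in G(\af)$, a cuspidal automorphic representation $\pi'$ of $G'$ whose archimedean component contains $\sigma^\vee$, and a form $f'\in\pi'$ in the minimal $K'$-type of $\sigma^\vee$, such that
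$$\int_{[G']}f(h\gamma)f'(h)\,dh\neq0 .$$
\end{prop}

\begin{proof}
Let $A=1+2(\rho_c,\rho_n)$, which depends only on the chamber of $\lambda$, and set
$$\Phi=A|f|^2-\sum_{\beta\in\Delta_n^{\prime+}}|X_{-\beta}f|^2 .$$
By Lemma \ref{casimir},
$$\int_{[G]}\Phi\ \geq\ A\|f\|^2-D(f)=\|f\|^2>0 .$$
The cusp form $f$ and all its derivatives are bounded, so Lemma \ref{average} provides $\gamma$ with $\int_{[G']}\Phi^\gamma>0$. Let $u$ be the restriction of $f^\gamma$ to $G'(\ad)$. It is a smooth vector in $L^2([G'],\omega)$, primitive of weight $\mu$ for $G'$, and the last inequality says that $D'(u)<A\|u\|^2$. By Proposition \ref{gap}, its $\sigma$-isotypic projection $u_\sigma$ is not zero.

The vector $u_\sigma$ is $K'$-finite, is fixed by a compact open subgroup of $G'(\af)$, and has an infinitesimal character. It is therefore a square integrable automorphic form. Wallach's theorem (\cite{Wa}, Theorem 4.3) states that such a form is cuspidal if it generates a tempered representation at infinity, as $u_\sigma$ does. Hence $u_\sigma$ has a non-zero projection $w$ on some irreducible cuspidal representation $\Pi\subset L^2([G'],\omega)$. The form $w$ is again $\sigma$-isotypic and primitive of weight $\mu$, and
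$$\langle u,w\rangle=\langle u_\sigma,w\rangle=\|w\|^2\neq0 .$$
Take $\pi'=\overline\Pi$ and $f'=\overline w$.
\end{proof}

\begin{rmk}
Proposition 2.6 of \cite{H14} is stated without Hypothesis \ref{rank}, and is applied only when the hypothesis holds. Some extra condition is needed there. For the diagonal $SL(2)\subset SL(2)\times SL(2)$, a minimal type of weight $(k,-k)$ is trivial on $K'$, and pairs with no discrete series representation, however large $k$ is. On the other hand, Li's method applies to any constituent of $\tau_\mu|_{K'}$ that is the minimal type of a discrete series representation. Ours reaches only the constituent generated by the highest weight vector, which is all that we need. We have not tried to make $N$ small.
\end{rmk}

\section{Rationality on unitary Shimura varieties}

\subsection*{Notation}

Let $F/F^+$ be a CM extension, and let $W=W'\oplus W_0$ be an orthogonal sum of non-degenerate hermitian spaces over $F$, with $\dim W=n\geq 2$ and $\dim W_0=1$. Let $G=GU(W)$ be the $\QQ$-group of unitary similitudes with multiplier in $\mathbb G_m$, and let $G'\subset G$ be the stabilizer of the decomposition. We regard $H'=U(W')\times U(W_0)$ as a $\QQ$-subgroup of $G'$.

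Dividing an element of $G'$ by its component on $W_0$ shows that $G'=Z\times U(W')$ and $H'=(Z\cap H')\times U(W')$. In particular $G'(\RR)$ is connected. As in \cite{H14}, we take $K\supset K'$ to be the stabilizers of a CM point of the symmetric domain of $G'$, so that $\fk$ and $\fk'$ are defined over $\Qbar$. A maximal torus of $K'$ satisfies Hypothesis \ref{rank}. By the classical branching rule from $U(r)$ to $U(r-1)$, every irreducible representation of $K$ is multiplicity free on $K'$. The same holds for $K'\cap H'(\RR)$, since $K'$ is the product of this group with the positive real scalars.

From now on $\pi$ and $\pi'$ denote cuspidal automorphic representations of $G$ and $G'$ of the kind that contribute to coherent cohomology: their archimedean components are in the discrete series, up to twist, and their minimal types are algebraic representations of $K$ and $K'$. We use the same letters for the spaces of $K$-finite and $K'$-finite forms. By \cite{BB}, \S4.3, coherent cohomology endows $\pi$ with a $\Qbar$-structure $\pi_\Qbar$, whose elements we call {\it rational}; likewise for $\pi'$. The only property we use is that $\pi_\Qbar$ is stable under $\fg_\Qbar$ and $G(\af)$, and $\pi'_\Qbar$ under $\fg'_\Qbar$ and $G'(\af)$.

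Let $\tau\subset\pi_\infty$ be the minimal $K$-type, which occurs once. (If $G(\RR)$ is disconnected there are two, and we fix one.) Isotypic components for $\fk$ and $\fk'$ are defined over $\Qbar$. Thus the rational forms in $\tau\otimes\pi_f$ make up a $\Qbar$-structure $\tau_\Qbar\otimes\pi_{f,\Qbar}$. The coherent cohomology classes belonging to $\pi$ correspond to the vectors $\varphi\in\pi_f$.

\subsection{Gross-Prasad periods and the criterion}

The period
$$I(f,f')=\int_{H'(\QQ)\backslash H'(\ad)}f(h)f'(h)\,dh$$
is a bilinear form on $\pi\times\pi'$, invariant under $\fh'$ and $H'(\af)$. To normalize it one needs the following.

\begin{hyp}\label{mult}
For each $\pi'$, the space of bilinear forms on $\pi\times\pi'$ invariant under $\fh'$ and $H'(\af)$ has dimension at most one.
\end{hyp}

This is the consequence of automatic continuity that is used in \cite{H14}; see \cite{SZ} and \cite{BB}, Conjecture 4.3.1 and Corollary 4.3.2. Januszewski \cite{J} has recently proved automatic continuity for discrete series whose parameters satisfy an interlacing condition.

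The invariant forms are the $\Qbar$-linear maps to $\CC$ from the coinvariants of $\pi_\Qbar\otimes\pi'_\Qbar$. If $I\neq0$, Hypothesis \ref{mult} forces the coinvariants to be a line, so that
$$I(\pi_\Qbar\otimes\pi'_\Qbar)=P(\pi,\pi')\cdot\Qbar$$
for some $P(\pi,\pi')\in\CC^\times$. Up to $\Qbar^\times$ this is the {\it Gross-Prasad period}, written $P_\alpha(\pi,\pi')$ in \cite{H14}. For $\gamma\in G(\af)$ and $f'\in\pi'_\Qbar$, put
$$\ell_{\gamma,f'}(f)=P(\pi,\pi')^{-1}I(f^\gamma,f').$$
If $I$ vanishes on $\pi\times\pi'$, put $\ell_{\gamma,f'}=0$. In either case $\ell_{\gamma,f'}$ takes algebraic values on rational forms.

Call a discrete series representation $\pi'_\infty$ of $G'(\RR)$ a {\it test representation} for $\pi$ if it is the archimedean component of some $\pi'$ for which $I$ is non-zero on the product of the minimal types. These are the representations allowed in \cite{H14}, except that we do not require integrability. The test attached to $\pi'_\infty$ is the following condition on $f$, in which $\pi'$ runs over all cuspidal representations with archimedean component $\pi'_\infty$:
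\begin{equation}\label{test}
\ell_{\gamma,f'}(f)\in\Qbar\quad\text{for all }\gamma\in G(\af),\text{ all }\pi',\text{ and all }f'\in\pi'_\Qbar .
\end{equation}
Let $\tau_0\subset\tau$ be the sum of the irreducible $K'$-constituents $\eta$ such that $I$ is non-zero on $(\eta\otimes\pi_f)\times\pi'$ for at least one of these $\pi'$. It contains the constituent that pairs with the minimal type of $\pi'_\infty$, so it is not zero. Let $p$ denote the $K'$-equivariant projection $\tau\to\tau_0$, and also the induced projection of $\tau\otimes\pi_f$. It is defined over $\Qbar$.

\begin{thm}\label{main} (cf.\ \cite{H14}, Proposition 3.3 and Theorem 3.5)
Assume Hypothesis \ref{mult}, and suppose the Harish-Chandra parameter $\lambda$ of $\pi_\infty$ is sufficiently regular.
\begin{itemize}
\item[(a)] The dual of the discrete series representation of $G'(\RR)$ with parameter (\ref{lambdaprime}) is an integrable test representation for $\pi$.

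\item[(b)] Let $\pi'_\infty$ be any test representation, and let $f\in\tau\otimes\pi_f$. Then $f$ satisfies (\ref{test}) if and only if $p(f)$ is rational. In particular, suppose that $f\in\tau_0\otimes\pi_f$, or that $f=v\otimes\varphi$ with $v\in\tau_\Qbar$ and $p(v)\neq0$. Then $f$ is rational if and only if it satisfies (\ref{test}).

\item[(c)] With $\pi'_\infty$ as in (b), an arbitrary $f\in\tau\otimes\pi_f$ is rational if and only if $Yf$ satisfies (\ref{test}) for every $Y\in U(\fk_\Qbar)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Make $\pi$ unitary by twisting it by a real power of the absolute value of the multiplier. Apply Proposition \ref{period}, and twist the resulting $\pi'$ so that its character on $Z(\ad)$ is inverse to that of the original $\pi$. These twists are trivial on $H'(\ad)$. The minimal type of $\pi'$ is now dual to a constituent of $\tau$, hence algebraic. By the product decompositions of $G'$ and $H'$, the period $I(f^\gamma,f')$ is a positive multiple of the integral in Proposition \ref{period}, so it is not zero. Finally, every sufficiently regular discrete series representation is integrable \cite{HS}. We record this only for comparison with \cite{H14}, and make no use of it.

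(b) The common kernel of the $\ell_{\gamma,f'}$ on $\tau\otimes\pi_f$ consists of the $f$ such that $I(f^\gamma,f')=0$ for all $\gamma$, all $\pi'$, and all $f'\in\pi'$. It is stable under $G(\af)$ and, by the invariance of $I$, under $\fk'\cap\fh'$. For this joint action, $\tau\otimes\pi_f$ is the direct sum of the irreducible and pairwise inequivalent modules $\eta\otimes\pi_f$. So the common kernel is a sum of some of these, and by the definition of $\tau_0$ it is $\ker p$.

Write
\begin{equation}\label{expand}
f=f_0+c_1f_1+\dots+c_mf_m ,
\end{equation}
where the $f_i\in\tau\otimes\pi_f$ are rational and $1,c_1,\dots,c_m\in\CC$ are linearly independent over $\Qbar$. All the numbers $\ell_{\gamma,f'}(f_i)$ are algebraic. Hence (\ref{test}) holds if and only if $f_1,\dots,f_m$ lie in the common kernel $\ker p$. Since the $p(f_i)$ are rational, this is equivalent to the rationality of $p(f)$. For the last assertion, note that if $v$ is any non-zero vector of $\tau_\Qbar$, then $v\otimes\varphi$ is rational exactly when $\varphi\in\pi_{f,\Qbar}$; apply this to $v$ and to $p(v)$.

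(c) If $f$ is rational, so is every $Yf$. Conversely, suppose every $Yf$ satisfies (\ref{test}). By (b) and (\ref{expand}), $p$ vanishes on $U(\fk)f_i$ for $i\geq1$. A non-zero $\fk$-submodule of $\tau\otimes\pi_f$ contains $\tau\otimes\varphi$ for some $\varphi\neq0$, and so is not killed by $p$. Hence $f_i=0$ for $i\geq1$.
\end{proof}

Every coherent cohomology class $\varphi$ belonging to $\pi$ is represented by a form $v\otimes\varphi$ with $v$ a non-zero rational vector of $\tau_0$. Part (b) therefore decides the rationality of all of them.

\begin{rmk}\label{proviso}
Theorem 3.5 of \cite{H14} asserts the equivalence of (\ref{test}) with rationality for every $f\in\tau\otimes\pi_f$, while its proof refers to the condition $p(v)\neq0$ of \cite{H90}, Theorem 7.4. By (b), the unrestricted assertion holds exactly when $\tau_0=\tau$. This is the case when $K'=K$, and not otherwise. Indeed, $U(W_0)(\RR)$ is central in $G'(\RR)$, so it acts on $\pi'_\infty$, and hence on $\tau_0$, by a single character. If $K'\neq K$, it acts on the extreme weight vectors of the regular representation $\tau$ by at least two characters. There is then a non-zero $v\in\tau_\Qbar$ with $p(v)=0$, and $v\otimes\varphi$ satisfies (\ref{test}) for every $\varphi$, rational or not. One must either restrict $v$, as in (b), or test all the components of the vector-valued form, as in (c).
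\end{rmk}

\begin{rmk}\label{uncond}
For the test representation $\sigma^\vee$ of (a), automatic continuity is unnecessary. The weights of $\tau$ are obtained from $\mu$ by subtracting positive roots, and the highest weights of the $K'$-types of $\sigma$ by adding them. So $\tau$ and $\sigma$ share exactly one $K'$-type, which occurs once in each. The forms on $(\tau\otimes\pi_f)\times\pi'$ invariant under $\fk'\cap\fh'$ and $H'(\af)$ thus correspond to the $H'(\af)$-invariant forms on $\pi_f\times\pi'_f$. Our proof uses $I$ only on $(\tau\otimes\pi_f)\times\pi'$, and $P(\pi,\pi')$ can be defined from this restriction by the same argument with coinvariants. The theorem for this $\pi'_\infty$ therefore needs only the multiplicity one condition for $\pi_f\times\pi'_f$, where no question of continuity arises.
\end{rmk}

\end{document}
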